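\documentclass[pra,aps,preprint,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,bm}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bz{{\bf z}}
\def\br{{\bf r}}
\def\bX{{\bf X}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}

\title{Maximal Loss of a Bose-Einstein Condensate near a \\ Feshbach Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many atoms a time-dependent interaction can remove from a dilute Bose-Einstein condensate in a given time. We first derive the loss to leading order in the density from the full many-body Schr\"odinger equation, with an error bound that is uniform in the number of atoms and that allows for bound states and closed channels. We then maximize this loss over all pulses. For a short-range interaction, the largest fraction that can be lost in a time $T$ is $C\bar n(\hbar T/m)^{3/2}$, where $\bar n$ is the mean density and $29.89\le C\le30.58$. A rectangular pulse with scattering length $0.8\sqrt{\hbar T/m}$ therefore achieves at least $97.7\%$ of what any pulse can achieve at any Feshbach resonance. We also find the largest coefficient of $t^{3/2}$ that can be sustained at all times. It is exactly twice that of a quench to unitarity.
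\end{abstract}

\maketitle

\section{Introduction}
Two ultracold atoms scatter resonantly when a molecular state in a closed channel lies near their collision threshold. A magnetic field shifts this state, and so gives the $s$-wave scattering length $a$ almost any value and time dependence \cite{chin}. If the field changes quickly, the relative wave function of the atoms cannot follow, and atoms leave a Bose-Einstein condensate even at zero temperature. Claussen \textit{et al.} \cite{claussen} observed this loss after a single pulse in $^{85}$Rb, and Donley \textit{et al.} \cite{donley} used two pulses to show that it involves coherence between atoms and molecules. Later experiments quenched the gas all the way to unitarity \cite{makotyn,eigen}.

Duine and Stoof \cite{duine} called the coherent ejection of atoms quantum evaporation, and derived a nonmarkovian rate equation for it. Their equation is of second order in the scattering length and omits the anomalous terms, and molecules are treated in a separate adiabatic calculation. The cumulant expansion of K\"ohler and Burnett \cite{kohler} includes the two-body dynamics to all orders. Since then it has become standard to describe the early evolution by a two-body problem \cite{naidon,sykes,corson,sun}, although these treatments do not bound the terms they drop. The rigorous derivations of condensate dynamics known to us concern instead the Gross-Pitaevskii limit \cite{esy,jeblick} or weak interactions at high density \cite{petrat,highdensity}.

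A second line of work asks how fast the loss can be. Javanainen and Mackie \cite{javanainen} found a rate limit for photoassociation. Naidon, Tiesinga, and Julienne \cite{naidon} traced it to a two-body transient in which a gas of density $\bar n$ loses the fraction
\begin{equation}
\label{unitary}
 \frac{16\sqrt{2\pi}}{3}\,\bar n\left(\frac{\hbar t}{m}\right)^{3/2}
 \approx 13.37\,\bar n\left(\frac{\hbar t}{m}\right)^{3/2},
\end{equation}
and they described the corresponding rate as a universal upper limit. Equation~(\ref{unitary}) is also the loss after a quench to unitarity. Qi, Shi, and Zhai \cite{qi} solved the ramps $a\propto t^\alpha$ and found that the energy and the contact grow fastest for $\alpha=1/2$. Each of these results refers to a particular family of pulses. They leave open how much more can be achieved with an arbitrary pulse, for instance one that stores atoms in a molecular state and releases them at chosen moments.

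In this paper we answer that question to leading order in the density. We first prove that the loss is given by the two-body problem, uniformly in the number of atoms. We then bound the two-body result for every time-dependent interaction of a given range, with any number of channels. The bound lies within $2.3\%$ of a value that is attained, which is more than twice Eq.~(\ref{unitary}). For a loss that is sustained in time we obtain the optimal constant exactly.

Section~\ref{sec:evap} contains the many-body theory and the resulting rate equation. In Sec.~\ref{sec:appl} we apply it to single pulses and to sustained evaporation, and Sec.~\ref{sec:concl} gives our conclusions. Some estimates are collected in three appendices. We set $\hbar=m=1$, except when quoting physical values.

\section{Quantum Evaporation}
\label{sec:evap}
We begin by reducing the many-body dynamics to that of a pair of atoms. A reader who accepts this reduction needs only its outcome, Eq.~(\ref{dilute}), and can continue with Sec.~\ref{sec:rate}.

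\subsection{Dilute limit}
\label{sec:dilute}
Each atom has finitely many internal states, whose labels we suppress and sum over. The hamiltonian is
\begin{equation}
 \hat H(t)=\int d\bx\,\hat\psi^\dagger_\bx h(t)\hat\psi_\bx
 +\frac12\int d\bx\,d\by\,\hat\psi^\dagger_\bx\hat\psi^\dagger_\by V(\bx-\by,t)\hat\psi_\by\hat\psi_\bx ,
\end{equation}
with $h=-\nabla^2/2+\sum_j(\omega_j^2x_j^2-\omega_j)/2+Z(t)$. The hermitian matrix $Z(t)$ contains the Zeeman energies and annihilates the internal state in which the gas is prepared. Two atoms in that state form the open channel.

The potential $V$ is a hermitian matrix on the internal states of a pair. It is symmetric under exchange and vanishes for $r\ge R$. We take $V$ to be smooth in $\br$, and $Z$, $V$, and the spatial derivatives of $V$ to be continuously differentiable in time, apart from finitely many jumps.

In this subsection we also assume superstability \cite{ruelle}. This means that, at all times and for all positions of the atoms,
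\begin{equation}
\label{stable}
 \sum_{i<j}V(\bx_i-\bx_j,t)\ge\sum_Q\left(A_1N_Q^2-A_2N_Q\right),\qquad A_1>0,
\end{equation}
where $N_Q$ counts the atoms in the cube $Q$ of a unit lattice. Any given attractive well and channel coupling satisfy this condition once a strong enough repulsive core is added. Bound states, resonances, and either sign of $a$ are thus allowed.

At $t=0$ the gas is an ideal condensate in the ground state of the trap, $\phi(\bx)=\sqrt n\exp(-\sum_j\omega_jx_j^2/2)$. Its state $|\Psi\rangle$ is the coherent state with amplitude $\phi$, which for our observables is equivalent to a Poisson distribution of the atom number. We define
\begin{equation}
 N=\int d\bx\,\phi^2,\qquad D=\int d\bx\,\phi^4=2^{-3/2}nN,\qquad \bar n=D/N ,
\end{equation}
and let $N_{\rm c}(t)$ be the mean occupation of the initial mode. Below, $c$ denotes constants that depend on $V$, $Z$, and the final time $T$, but not on $N\ge1$, $n\le1$, or $\omega\equiv\max_j\omega_j\le1$. The Poisson weights and the boundedness of $V$ make all expectation values that occur finite.

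As in Refs.~\cite{hepp,rodnianski}, we write $\hat\psi=\phi+\hat b$. Let $\hat N'_Q=\int_Qd\bx\,\hat b^\dagger_\bx\hat b_\bx$, and put
\begin{equation}
 N'=\sum_Q\langle\hat N'_Q\rangle,\qquad M=\sum_Q\langle\hat N_Q'^{\,2}\rangle\ge N' .
\end{equation}
Our first task is to show that $M\le cD$, so that close pairs remain rare.

We abbreviate the family of vectors $\hat\psi_\bx\hat\psi_\by|\Psi(t)\rangle$ by $\psi\psi$, the family $\phi(\bx)\hat b_\by|\Psi(t)\rangle$ by $\phi b$, and so on. For such families we use the inner product $(\Theta,\Theta')=\int d\bx\,d\by\,\langle\Theta|\Theta'\rangle$ and the norm
\begin{equation}
 \tn{\Theta}^2=\int d\bx\,d\by\,p(\bx-\by)\,\|\Theta(\bx,\by)\|^2,\qquad p(\br)=(1+r)^{-4}.
\end{equation}
Then $|(\Theta,V\Theta')|\le c\tn{\Theta}\,\tn{\Theta'}$. Since $p$ is summable over the cubes and $2\hat N'_Q\hat N'_{Q'}\le\hat N_Q'^{\,2}+\hat N_{Q'}'^{\,2}$, we have
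\begin{equation}
\label{pairs}
 \tn{bb}^2\le cM,\qquad\tn{\phi b}^2\le cnN',\qquad\tn{\phi\phi}^2\le cD .
\end{equation}
In particular, $\tn{\psi\psi-bb}^2\le c(N'+D)$ and $\tn{\psi\psi}^2\le c(M+D)$.

Conservation of the atom number gives $N'=2N-2\re\int d\bx\,\phi\langle\hat\psi\rangle$. The Heisenberg equation and $h\phi=0$ then yield the exact relation
\begin{equation}
\label{exactrate}
 \frac{dN'}{dt}=-2\im(\phi\psi,V\psi\psi),
\end{equation}
so that $|dN'/dt|\le c(M+D)$. The energy $E=\langle\hat H\rangle$ changes only through $\partial_tV$ and $\partial_tZ$. Its derivative and its jumps are therefore also bounded by $c(M+D)$.

The one-body part of $E$ equals $\langle\int\hat b^\dagger h\hat b\rangle\ge-cN'$. The operators $\hat b$ are unitarily equivalent to the $\hat\psi$, so Eq.~(\ref{stable}) gives $(bb,Vbb)/2\ge A_1M-A_2N'$. Hence
\begin{equation}
 E\ge A_1M-c\sqrt{M(N'+D)}-c(N'+D)\ge\tfrac12A_1M-c_1(N'+D).
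\end{equation}
The quantity $\mathcal F=E+c_1N'+(c_1+1)D$ thus satisfies $\mathcal F\ge A_1M/2+D$. It also satisfies $\mathcal F(0)\le cD$ and $d\mathcal F/dt\le c\mathcal F$, and grows by at most a constant factor at each jump. Gronwall's inequality gives
\begin{equation}
\label{apriori}
 N'\le M\le cD,\qquad\tn{\psi\psi}^2\le cD .
\end{equation}

We can now replace $\phi\psi$ by $\phi\phi$ in Eq.~(\ref{exactrate}), at the cost of an error $c\sqrt nD$. What remains is the overlap of $V\phi\phi$ with the pair wave function $\Phi(\bx,\by)=\langle\hat\psi_\bx\hat\psi_\by\rangle$. This function starts from $\phi\phi$ and obeys
\begin{align}
 i\partial_t\Phi&=(h_\bx+h_\by+V)\Phi+\Xi,\nonumber\\
 \Xi&=\int d\bz\,\langle\hat\psi^\dagger_\bz[V(\bx-\bz)+V(\by-\bz)]\hat\psi_\bz\hat\psi_\bx\hat\psi_\by\rangle .
\end{align}
With $U_2$ the two-atom propagator, $\Xi$ contributes to the overlap the amount $-i\int_0^tdt'\,(F,\Xi)$, where $F(t')=U_2(t',t)V(t)\phi\phi$. Appendix~\ref{app:many} shows that $|F|\le c\,\phi^2(\bX)\,p(\bx-\by)$, with $\bX=(\bx+\by)/2$.

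Let $\hat\psi^\dagger(F_\bx)=\int d\by\,F(\bx,\by)\hat\psi^\dagger_\by$. The two terms of $\Xi$ contribute equally, and the Cauchy-Schwarz inequality gives
\begin{equation}
 |(F,\Xi)|^2\le c\,\tn{\psi\psi}^2\int_{|\bx-\bz|<R}d\bx\,d\bz\,\|\hat\psi^\dagger(F_\bx)\hat\psi_\bz\Psi\|^2 .
\end{equation}
By the commutation relations, the integrand equals $\|F_\bx\|^2\|\hat\psi_\bz\Psi\|^2+\|\hat\psi(F_\bx)\hat\psi_\bz\Psi\|^2$. We have $\|F_\bx\|^2\le cn^2$ and $\int d\bx\,\|F_\bx\|^2\le cD$, so the first term integrates to at most $c(nD+n^2N')$. The second term is at most $cn^2\int d\by\,p(\bx-\by)\|\hat\psi_\by\hat\psi_\bz\Psi\|^2$ and integrates to at most $cn^2\tn{\psi\psi}^2$. With Eq.~(\ref{apriori}) we conclude that $|(F,\Xi)|\le c\sqrt nD$.

Up to this error, $\Phi$ can be replaced by $U_2(t,0)\phi\phi=\phi^2(\bX)[g(\br)+\chi_\omega(\br,t)]$. Here $\br=\bx-\by$, $g=\exp(-\sum_j\omega_jr_j^2/4)$, and $\chi_\omega$ is the scattered wave in the trap. It obeys the relative Schr\"odinger equation with source $Vg$, so $d\|\chi_\omega\|^2/dt=-2\im\langle Vg|g+\chi_\omega\rangle$. Integrating Eq.~(\ref{exactrate}) therefore gives $N'=D\|\chi_\omega\|^2+O(\sqrt nD)$.

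In Appendix~\ref{app:many} we show that $|N-N_{\rm c}-N'|\le c\sqrt nD$ and $\|\chi_\omega-\chi\|\le c\omega$. Here $\chi$ is the scattered wave in free space,
\begin{equation}
\label{chi}
 i\partial_t\chi=H_{\rm r}(t)\chi+V(t)1,\qquad\chi(0)=0,
\end{equation}
with $H_{\rm r}=-\nabla^2+Z_1+Z_2+V$, and $1$ denotes the constant function in the open channel. We have thus proved that, for $0\le t\le T$,
\begin{equation}
\label{dilute}
 \left|\frac{N-N_{\rm c}(t)}{N}-\bar nL(t)\right|\le K\,\bar n\,(\sqrt n+\omega),
 \qquad L(t)=\int d\br\,|\chi(\br,t)|^2 .
\end{equation}
The constant $K$ depends on the pulse but not on $N$. The result therefore survives the thermodynamic limit, $\omega\to0$ at fixed $n$.

\subsection{Rate equation}
\label{sec:rate}
According to Eq.~(\ref{dilute}), the loss from a dilute condensate is $DL(t)$. It counts free atoms and molecules together and holds to all orders in the interaction. It is quadratic in the density, whereas the rate equation of Ref.~\cite{duine} is cubic. For a fixed pulse, the ejection of pairs thus dominates at low density.

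The dependence on $a(t)$ becomes explicit in the zero-range model. There $u=r\chi$ solves $i\partial_tu=-\partial_r^2u$ for $r>0$, and $r+u$ has logarithmic derivative $-1/a$ at the origin. Let $q(t)=u(0,t)$. A Laplace transformation gives $\partial_ru(0,t)=-e^{-i\pi/4}\partial_t^{1/2}q$, where
\begin{equation}
 \partial_t^{1/2}q=\frac{1}{\sqrt\pi}\int_0^tdt'\,\frac{\dot q(t')}{\sqrt{t-t'}} .
\end{equation}
The probability flux out of the origin is $4\pi$ times
\begin{equation}
\label{flux}
 \frac{d}{dt}\int_0^\infty dr\,|u|^2=2\re\left[e^{i\pi/4}q^*\partial_t^{1/2}q\right].
\end{equation}
Imposing the boundary condition, we obtain the rate equation in a form familiar from time-dependent point interactions \cite{yafaev,qi},
\begin{equation}
\label{rateeqn}
 \frac{dL}{dt}=8\pi\im q(t),\qquad e^{-i\pi/4}\partial_t^{1/2}q-\frac{q}{a(t)}=1 .
\end{equation}

For constant $a$ this model is a limit of the potentials of Sec.~\ref{sec:dilute}. Let $v$ be a core plus a well, with the depth at which the first bound state appears. Then $-\nabla^2+(1+\alpha R)R^{-2}v(\br/R)$ converges in norm-resolvent sense, as $R\to0$, to the point interaction with $1/a\propto\alpha$ \cite{albeverio}. Its propagator $U$ therefore converges strongly. For any smooth $\eta$ of compact support that equals one near the origin, Eq.~(\ref{chi}) gives $\chi=[U(t)-1]\eta-i\int_0^tdt'\,U(t')\nabla^2\eta$. Hence $L(t)$ converges as well.

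\section{Applications}
\label{sec:appl}
We now ask how large $L$ can be made. In the first part the duration of the pulse is prescribed and only the final loss counts. In the second part the loss must be large at all times. Superstability is not needed for either bound.

\subsection{Single pulses}
Since $V$ is arbitrary, we cannot solve for $\chi$. We use only that the atoms move freely outside the range of the interaction, and that probability is conserved at every instant. Combining such conservation laws with Lagrange multipliers is a known way to bound control problems \cite{zhang}. In our case the continuum of constraints can be handled in closed form.

\subsubsection{Probability balance}
We first remove $V$ from the source in Eq.~(\ref{chi}). Let $\eta=1$ for $r\le R$ and $\eta=R\,\vartheta(r-R)/r$ for $r>R$, in the open channel, with
\begin{equation}
 \vartheta(x)=e^{-x/\sqrt T}\left[\cos(x/\sqrt T)+\sin(x/\sqrt T)\right].
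\end{equation}
The function $1-\eta$ vanishes wherever $V$ acts. Because $\vartheta(0)=1$ and $\vartheta'(0)=0$,
\begin{equation}
 H_{\rm r}(1-\eta)=\zeta-\delta(r-R)/R,
\end{equation}
where $\zeta=R\,\vartheta''(r-R)/r$ for $r>R$ and $\zeta=0$ otherwise. We define $w$ as the wave driven by the shell term alone,
\begin{equation}
\label{shell}
 i\partial_tw=H_{\rm r}(t)w-\delta(r-R)/R,\qquad w(0)=0 .
\end{equation}
The combination $\chi+\eta-w$ starts from $\eta$ and is driven by $\zeta$. Unitarity then gives $\|\chi(T)-w(T)\|\le2\|\eta\|+T\|\zeta\|$. The norms are $\|\eta\|^2=4\pi(R^3/3+3R^2\sqrt T/4)$ and $\|\zeta\|^2=4\pi R^2T^{-3/2}$, so
\begin{equation}
\label{range}
 \|\chi(T)-w(T)\|\le T^{3/4}\left(9.7\rho+4.1\rho^{3/2}\right),\qquad\rho=R/\sqrt T .
\end{equation}

Let $u(x,t)$ be $r$ times the spherical average of the open-channel component of $w$, evaluated at $r=R+x$, and let $q(t)=u(0,t)$. The function $q$ is continuous. Indeed, $w$ is continuous in time in the Sobolev space $H^1$, as follows by Fourier transformation for $V=0$ and from the Dyson series in general. Equation~(\ref{shell}) gives
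\begin{equation}
\label{defS}
 \|w(t)\|^2=4\pi S(t),\qquad S(t)=2\im\int_0^tdt'\,q(t').
\end{equation}
For $x>0$ the function $u$ solves the free equation with boundary value $q$. A sine transformation gives its squared norm as
\begin{equation}
\label{defW}
 W_q(t)=\frac2\pi\int_0^\infty dk\,k^2\left|\int_0^tdt'\,q(t')e^{ik^2t'}\right|^2 .
\end{equation}
Since $u$ is only a part of $w$, we arrive at the constraint
\begin{equation}
\label{constraint}
 W_q(t)\le S(t)\qquad\text{for all }t .
\end{equation}
The difference accounts for the interaction region, the closed channels, and the higher partial waves. The zero-range model obeys Eq.~(\ref{constraint}) with equality, and has $L=4\pi S$. From here on we use nothing about $q$ except continuity and this constraint.

\subsubsection{Conformal weight}
We scale time so that $T=1$. We may assume that $q$ vanishes near $t=0$, because delaying $q$ by $\epsilon$ preserves the constraint and we can let $\epsilon\to0$ at the end. For $1/2<\sigma<3/2$ we introduce
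\begin{equation}
 s=\frac{t}{1-t},\qquad\Lambda=s^{-\sigma},\qquad\lambda=-\frac{d\Lambda}{dt}>0,\qquad I=\int_0^1dt\,\lambda W_q .
\end{equation}
Multiplying Eq.~(\ref{constraint}) by $\lambda$ and integrating by parts gives
\begin{equation}
\label{weighted}
 I\le\int_0^1dt\,\lambda S=2\im\int_0^1dt\,\Lambda q ,
\end{equation}
and therefore
\begin{equation}
\label{lagrange}
 S(1)\le2\im\int_0^1dt\,(1+\Lambda)q-I .
\end{equation}

This weight is useful because $t\to s$ is a conformal symmetry of the free Schr\"odinger equation \cite{niederer}. Transforming $k\int dt'\,qe^{ik^2t'}$ back to position space, we find
\begin{equation}
 W_q(t)=\frac{1}{4\pi}\int_0^\infty dx\,x^2\left|\int_0^t\frac{dt'}{t'^{3/2}}\,q(t')e^{-ix^2/4t'}\right|^2 .
\end{equation}
Since $1/t'=1/s'+1$, the substitution changes the exponential only by an overall phase. It follows that $W_q(t)=W_{\tilde q}(s)$, with $\tilde q(s)=(1+s)^{-1/2}q(t)$.

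Next we put $\xi=\ln s$ and $\tilde q=s^{\sigma/2-1/4}y(\xi)$. The function $y$ is integrable and square integrable, and we denote its Fourier transform by $\hat y(\nu)$. With $k=\kappa/\sqrt s$ in Eq.~(\ref{defW}), we get
\begin{equation}
 I=\frac{2\sigma}{\pi}\int_0^\infty d\kappa\,\kappa^2\int d\xi
 \left|\int_0^1dv\,v^{\sigma/2-1/4}e^{i\kappa^2v}y(\xi+\ln v)\right|^2 .
\end{equation}
For each $\kappa$ the inner integral is a convolution in $\xi$. Plancherel's theorem then gives
\begin{equation}
\label{diag}
 I=\int\frac{d\nu}{2\pi}\,\mu(\nu)|\hat y(\nu)|^2,
\end{equation}
where $\mu(\nu)=\sigma W_{q_\nu}(1)>0$ and $q_\nu(t)=t^{\sigma/2-1/4+i\nu}$. By scaling, $W_{q_\nu}(t)\propto t^\sigma$, so $\mu$ equals $dW_{q_\nu}/dt$ at $t=1$. Equation~(\ref{flux}) evaluates this derivative as
\begin{equation}
\label{symbol}
 \mu(\nu)=\sqrt2\,(\re G-\im G),\qquad G(z)=\frac{\Gamma(z+3/4)}{\Gamma(z+1/4)},\qquad z=\frac\sigma2+i\nu .
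\end{equation}

For a real function $\beta(\xi)$, the modulus $|\hat\beta(\nu)|$ is even. The Cauchy-Schwarz inequality and Eq.~(\ref{diag}) thus give
\begin{equation}
\label{cs}
 \left|\int d\xi\,\beta y\right|^2\le I\,\mathcal B[\beta],\qquad
 \mathcal B[\beta]=\int\frac{d\nu}{2\pi}\,P(\nu)|\hat\beta(\nu)|^2,
\end{equation}
with
\begin{equation}
\label{defP}
 P(\nu)=\frac12\left[\frac1{\mu(\nu)}+\frac1{\mu(-\nu)}\right]=\frac{\sqrt{|G^2|+\re G^2}}{2\re G^2}.
\end{equation}
The integral in Eq.~(\ref{lagrange}) equals $\int d\xi\,\beta_1y$, where
\begin{equation}
 \beta_1(\xi)=\frac{2\cosh(\sigma\xi/2)}{[2\cosh(\xi/2)]^{3/2}} .
\end{equation}
We conclude that
\begin{equation}
\label{dual}
 S(1)\le2\sqrt{I\,\mathcal B[\beta_1]}-I\le\mathcal B[\beta_1].
\end{equation}
The right-hand side no longer depends on the pulse.

\subsubsection{Results}
We choose $\sigma=2/3$. Appendices~\ref{app:symbol} and \ref{app:integrals} show that in this case
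\begin{equation}
\label{inputs}
 P(\nu)\le1.1281\,(1+0.93\,\nu^2),\qquad
 \int d\xi\,\beta_1^2=\frac{23\pi}{36},\qquad
 \int d\xi\,\beta_1'^{\,2}=\frac{1063\pi}{20736}.
\end{equation}
It follows that $\mathcal B[\beta_1]<2.4333$ and $4\pi\mathcal B[\beta_1]<30.58$. Combining this with Eqs.~(\ref{range}) and (\ref{defS}), we obtain our main result. Every interaction of range $R$, whatever its strength, time dependence, and channel structure, satisfies
\begin{equation}
\label{main}
 L(T)\le T^{3/2}\left(\sqrt{30.58}+9.7\rho+4.1\rho^{3/2}\right)^2,\qquad\rho=R/\sqrt T .
\end{equation}
The zero-range model satisfies the same inequality with $\rho=0$.

To see how close one can come to this bound, consider a rectangular pulse, whose two-body dynamics is well known \cite{corson}. For constant $a$ the Laplace transform of $q$ is $1/[\varpi(e^{-i\pi/4}\sqrt\varpi-1/a)]$. Expanding at large $\varpi$ and inverting term by term gives
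\begin{equation}
\label{rect}
 L(T)=8\pi T^{3/2}\sum_{j=1}^\infty\frac{\sin(j\pi/4)}{\Gamma(2+j/2)}\left(\frac{\sqrt T}{a}\right)^{j-1}.
\end{equation}
The first term is Eq.~(\ref{unitary}), and the second shows that this value is exceeded on the molecular side of the resonance.

We take $a=0.8\sqrt T$. Every fourth term vanishes, and the groups of three terms in between alternate in sign and decrease in size. The first four groups are $1.48937$, $-0.32711$, $0.02851$, and $-0.00132$. Their sum is a lower bound, and hence $L(T)>29.89\,T^{3/2}$. By Sec.~\ref{sec:rate}, superstable potentials of small range reach this value too.

Let $C$ be the limit, as $R/\sqrt T\to0$, of the supremum of $L(T)/T^{3/2}$ over all interactions of range $R$. To leading order in the density, the largest fraction that can be lost is then
\begin{equation}
\label{bracket}
 C\,\bar n\left(\frac{\hbar T}{m}\right)^{3/2},\qquad 29.89\le C\le30.58 .
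\end{equation}
Shaping the pulse, modulating the field, applying several pulses within the time $T$, or using a narrow resonance can therefore improve on the rectangular pulse by at most $2.4\%$. The same upper bound applies to the fraction converted into closed-channel molecules, since these are part of the loss. The phase that the weakly bound molecule acquires during the rectangular pulse is $T/a^2\approx\pi/2$, a quarter of an atom-molecule oscillation.

As an illustration, take $^{85}$Rb with $\bar n=10^{12}$~cm$^{-3}$ and $T=30$~$\mu$s. Equation~(\ref{bracket}) then gives a maximal loss of $10\%$, which is reached near $a=2300$ Bohr radii. The single-pulse experiments \cite{claussen} used much denser gases, for which the leading order does not suffice, and we do not attempt to fit them.

\subsection{Sustained evaporation}
The rectangular pulse comes close to the bound only around one prescribed time. We next ask for the largest $A$ such that $L(t)\ge At^{3/2}$ can hold at all times. This problem can be solved exactly.

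The integral on the right of Eq.~(\ref{weighted}) equals $\int d\xi\,\beta_2y$, with $\beta_2=e^{-\sigma\xi/2}[2\cosh(\xi/2)]^{-3/2}$. Writing $J=\int_0^1dt\,\lambda S$, we have $J\le2\sqrt{I\mathcal B[\beta_2]}\le2\sqrt{J\mathcal B[\beta_2]}$. Thus
\begin{equation}
\label{average}
 \int_0^1dt\,\lambda S\le4\mathcal B[\beta_2].
\end{equation}
The delay $\epsilon$ is removed from this inequality by Fatou's lemma. If $4\pi S\ge At^{3/2}$ on $(0,1)$, it implies
\begin{equation}
\label{Abound}
 \frac{A}{4\pi}\,\frac32\,{\rm B}\!\left(\tfrac32-\sigma,1+\sigma\right)\le4\mathcal B[\beta_2],
\end{equation}
where ${\rm B}$ is Euler's beta function.

For an interaction of finite range that acts at all $t>0$, Eq.~(\ref{Abound}) holds with $A=\liminf_{t\to\infty}L(t)/t^{3/2}$. To see this, apply Eq.~(\ref{average}) to $S(Tt)/T^{3/2}$ and let $T\to\infty$, using Eq.~(\ref{range}) and Fatou's lemma.

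We now let $\sigma\to3/2$. The beta function and $\int d\xi\,\beta_2^2$ are both asymptotic to $1/(3/2-\sigma)$, while $\int d\xi\,\beta_2'^{\,2}$ stays bounded (Appendix~\ref{app:integrals}). Moreover, $P(\nu)\le P(0)+c\nu^2$ uniformly in this limit (Appendix~\ref{app:symbol}), and $P(0)\to1/[\sqrt2\,\Gamma(3/2)]=\sqrt{2/\pi}$. We therefore find
\begin{equation}
\label{sustained}
 A\le\frac{32\sqrt{2\pi}}{3}\approx26.74 .
\end{equation}

The zero-range model attains this value. Substitution shows that Eq.~(\ref{rateeqn}) is solved by
\begin{equation}
 a(t)=\sqrt{8t/\pi},\qquad q(t)=i\,a(t),\qquad L(t)=\frac{32\sqrt{2\pi}}{3}\,t^{3/2}.
\end{equation}
This is one of the square-root ramps of Qi, Shi, and Zhai \cite{qi}. What Eq.~(\ref{sustained}) adds is its optimality, for the condensate loss, among all pulses and all resonances. The largest sustained loss is exactly twice Eq.~(\ref{unitary}).

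\section{Conclusions}
\label{sec:concl}
We have derived the leading low-density law for quantum evaporation from the many-body Schr\"odinger equation, uniformly in the number of atoms and in the presence of molecular states. We have then optimized this law over all short-range interactions. The largest loss at a prescribed time lies between $2.23$ and $2.29$ times the loss after a quench to unitarity, and a rectangular pulse is nearly optimal. The largest sustained loss is twice that of the quench.

Two questions remain open. First, we have bracketed $C$ but have not found its exact value. Second, although Eq.~(\ref{main}) is uniform in the pulse, the error constant in Eq.~(\ref{dilute}) is not. Our many-body statements thus concern the limit of low density at a fixed pulse. They do not cover secondary collisions, strong depletion, or the collapse of an attractive condensate. It would be interesting to know which restrictions on the pulse make a bound of the form of Eq.~(\ref{bracket}) valid at finite density.

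\appendix
\section{Estimates for the dilute limit}
\label{app:many}
The center of mass separates in a harmonic trap, and $\phi^2(\bX)$ is its ground state, with zero energy. Hence $F=\phi^2(\bX)f(\br,t')$, where $f$ solves the relative Schr\"odinger equation and $f(t)=V(t)g$.

Let $\Sigma$ be the space of functions with $\br^\alpha\partial^\beta f\in L^2$ for $|\alpha|+|\beta|\le6$. The oscillator evolution maps positions and momenta to linear combinations of them, with coefficients that are bounded for $\omega\le1$ and $|t|\le T$. It is therefore uniformly bounded on $\Sigma$. The same holds for the evolution generated by $Z$ and for multiplication by $V$. The Dyson series then converges in $\Sigma$, and bounds $f$, $\chi_\omega$, and $\chi$ uniformly.

In particular, $(1+r^2)^2f$ is bounded in $H^2\subset L^\infty$, which gives $|f|\le cp$. The difference $\chi_\omega-\chi$ is driven by $V(g-1)+\sum_j(\omega_j^2r_j^2/4-\omega_j/2)\chi_\omega$, whose norm is at most $c\omega$. Thus $\|\chi_\omega-\chi\|\le c\omega$.

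It remains to relate $N'$ to $N_{\rm c}$. Let $\hat b_0=N^{-1/2}\int d\bx\,\phi\,\hat b_\bx$ and $N'_0=\|\hat b_0\Psi\|^2$. From $N'=-2\sqrt N\re\langle\hat b_0\rangle$ we get $N_{\rm c}=N-N'+N_0'$. With $\hat N$ the total number of atoms, the Heisenberg equation and Eq.~(\ref{apriori}) give
\begin{equation}
 \left|\frac{dN'_0}{dt}\right|\le c\sqrt{\frac nN}\,\|\hat N^{1/2}\hat b_0\Psi\|\,\tn{\psi\psi}
 \le cn\,\|\hat b_0\Psi\|^{3/4}\|\hat N^2\hat b_0\Psi\|^{1/4},
\end{equation}
where the last step is H\"older's inequality. The distribution of $\hat N$ remains Poissonian, so $\|\hat N^2\hat b_0\Psi\|\le cN^{5/2}$. Hence $|dN_0'/dt|\le cn\,N_0'^{\,3/8}N^{5/8}$. Since $N_0'(0)=0$, this integrates to $N_0'\le cn^{8/5}N\le c\sqrt nD$.

\section{Bounds on the function $P$}
\label{app:symbol}
Write $z_0=\sigma/2$, $G_0=G(z_0)$, and $\tau=\nu^2$, and let $\psi_0$ and $\psi_1$ be the digamma and trigamma functions. We need one upper bound on $|G^2|$ and two lower bounds on $\re G^2$.

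The product formula for the gamma function gives
\begin{equation}
 \frac{|G^2|}{G_0^2}=\prod_{j\ge0}\frac{1+\tau/(j+z_0+1/4)^2}{1+\tau/(j+z_0+3/4)^2}.
\end{equation}
For $a_1\ge a_2\ge a_3\ge0$ we have $(1+a_1\tau)(1+a_3\tau)/(1+a_2\tau)\le1+(a_1-a_2+a_3)\tau$. Applying this to the partial products, starting from the last factor, we find
\begin{equation}
\label{modulus}
 |G^2|\le G_0^2(1+\gamma_1\tau),\qquad\gamma_1=\psi_1(z_0+\tfrac14)-\psi_1(z_0+\tfrac34).
\end{equation}

Following Watson \cite{watson}, we use Gauss's sum for ${}_2F_1(-\frac12,-\frac12;z-\frac14;1)$ to write
\begin{equation}
 G^2(z)-z=\sum_{j\ge2}\frac{[(-1/2)_j]^2}{j!\,(z+3/4)_{j-1}},
\end{equation}
where $(x)_j$ is the rising factorial. Each term is the Laplace transform of a positive function, proportional to $e^{-3t/4}(1-e^{-t})^{j-2}$. The inequality $\cos\nu t\ge1-\tau t^2/2$ then gives $\re G^2\ge G_0^2-\tau(G^2)''(z_0)/2$, that is,
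\begin{equation}
\label{lower1}
 \re G^2\ge G_0^2(1-\gamma_2\tau),\qquad
 \gamma_2=2\left[\psi_0(z_0+\tfrac34)-\psi_0(z_0+\tfrac14)\right]^2-\gamma_1 .
\end{equation}

The series also shows that $G^2-z$ is bounded and analytic for $\re z\ge0$. On the imaginary axis, the reflection formula makes $G^2(i\nu)$ a positive multiple of $1/(1-i\sinh2\pi\nu)$, which has a positive real part. The minimum principle for bounded harmonic functions therefore gives
\begin{equation}
\label{lower2}
 \re G^2\ge z_0 .
\end{equation}

The expression in Eq.~(\ref{defP}) decreases with $\re G^2$. For any positive lower bound $Y$ on $\re G^2/G_0^2$ we thus have
\begin{equation}
 \left[\frac{P(\nu)}{P(0)}\right]^2\le\frac{1+\gamma_1\tau+Y}{2Y^2},\qquad P(0)=\frac1{\sqrt2\,G_0}.
\end{equation}
Using Eq.~(\ref{lower1}) for small $\tau$ and Eq.~(\ref{lower2}) otherwise, we obtain $P(\nu)\le P(0)+c\nu^2$, uniformly for $1/2\le\sigma\le3/2$.

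For $\sigma=2/3$ we need the values
\begin{align*}
 \Gamma(\tfrac{13}{12})&=0.958286,&\psi_0(\tfrac{13}{12})&=-0.447905,&\psi_1(\tfrac{13}{12})&=1.464963,\\
 \Gamma(\tfrac{7}{12})&=1.528709,&\psi_0(\tfrac{7}{12})&=-1.602644,&\psi_1(\tfrac{7}{12})&=3.809090.
\end{align*}
They give $P(0)<1.1281$, $\gamma_1<2.345$, $\gamma_2<0.323$, and $z_0/G_0^2>0.848$. For $\tau\le0.47$ we take $Y=1-0.323\tau$ and use
\begin{equation}
 (1+0.93\tau)^2Y^2\ge1+1.214\tau-0.233\tau^2-0.365\tau^3\ge1+1.011\tau .
\end{equation}
For $\tau\ge0.47$ we take $Y=0.848$ and use $1.285+1.631\tau\le(1+0.93\tau)^2$. In both cases $P(\nu)\le P(0)(1+0.93\tau)$, as stated in Eq.~(\ref{inputs}).

\section{Integrals}
\label{app:integrals}
Both $\beta_1$ and $\beta_2$ have the form $\beta=ed$, with $d=[2\cosh(\xi/2)]^{-3/2}$ and with $e=2\cosh(\sigma\xi/2)$ or $e=e^{-\sigma\xi/2}$, respectively. An integration by parts gives $\int d\xi\,\beta'^2=\int d\xi\,(e'^2d^2-e^2dd'')$, and
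\begin{equation}
 \frac{d''}{d}=\frac9{16}-\frac{15}{4}\,[2\cosh(\xi/2)]^{-2}.
\end{equation}
All integrals thus reduce to
\begin{equation}
 J_l(\sigma)=\int d\xi\,\frac{\exp(\sigma\xi)}{[2\cosh(\xi/2)]^{2l}}={\rm B}(l+\sigma,l-\sigma),
\end{equation}
which obeys $J_{5/2}(\sigma)=(9/4-\sigma^2)J_{3/2}(\sigma)/12$. For $\beta_1$ we find
\begin{align}
 \int d\xi\,\beta_1^2&=2\left[J_{3/2}(\sigma)+J_{3/2}(0)\right],\\
 \int d\xi\,\beta_1'^{\,2}&=\frac{\sigma^2}{2}\left[J_{3/2}(\sigma)-J_{3/2}(0)\right]
 -\frac9{16}\int d\xi\,\beta_1^2+\frac{15}{2}\left[J_{5/2}(\sigma)+J_{5/2}(0)\right].
\end{align}
Inserting $J_{3/2}(0)=\pi/8$ and $J_{3/2}(2/3)=7\pi/36$ gives the values in Eq.~(\ref{inputs}). For $\beta_2$ we find
\begin{equation}
 \int d\xi\,\beta_2^2=J_{3/2}(\sigma),\qquad
 \int d\xi\,\beta_2'^{\,2}=\frac{9/4-\sigma^2}{16}\,J_{3/2}(\sigma).
\end{equation}
As $\sigma\to3/2$, the first is asymptotic to $1/(3/2-\sigma)$ and the second remains finite.

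\begin{thebibliography}{99}
\bibitem{chin} C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. {\bf 82}, 1225 (2010).
\bibitem{claussen} N.R. Claussen, E.A. Donley, S.T. Thompson, and C.E. Wieman, Phys. Rev. Lett. {\bf 89}, 010401 (2002).
\bibitem{donley} E.A. Donley, N.R. Claussen, S.T. Thompson, and C.E. Wieman, Nature {\bf 417}, 529 (2002).
\bibitem{makotyn} P. Makotyn \textit{et al.}, Nat. Phys. {\bf 10}, 116 (2014).
\bibitem{eigen} C. Eigen \textit{et al.}, Nature {\bf 563}, 221 (2018).
\bibitem{duine} R.A. Duine and H.T.C. Stoof, Phys. Rev. A {\bf 68}, 013602 (2003); cond-mat/0211514.
\bibitem{kohler} T. K\"ohler and K. Burnett, Phys. Rev. A {\bf 65}, 033601 (2002).
\bibitem{naidon} P. Naidon, E. Tiesinga, and P.S. Julienne, Phys. Rev. Lett. {\bf 100}, 093001 (2008); arXiv:0707.2963.
\bibitem{sykes} A.G. Sykes \textit{et al.}, Phys. Rev. A {\bf 89}, 021601(R) (2014).
\bibitem{corson} J.P. Corson and J.L. Bohn, Phys. Rev. A {\bf 91}, 013616 (2015); arXiv:1409.0524.
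\bibitem{sun} M. Sun, P. Zhang, and H. Zhai, Phys. Rev. Lett. {\bf 125}, 110404 (2020); arXiv:2006.07766.
\bibitem{esy} L. Erd\H{o}s, B. Schlein, and H.-T. Yau, Ann. Math. {\bf 172}, 291 (2010).
\bibitem{jeblick} M. Jeblick and P. Pickl, \textit{Derivation of the time dependent Gross-Pitaevskii equation for a class of non purely positive potentials}, preprint (2018).
\bibitem{petrat} S. Petrat, P. Pickl, and A. Soffer, Ann. Henri Poincar\'e {\bf 21}, 461 (2020).
\bibitem{highdensity} \textit{Locally uniform-in-time control for the effective dynamics of weakly interacting bosons in the iterated high-density thermodynamic limit}, arXiv:2612.11427.
\bibitem{javanainen} J. Javanainen and M. Mackie, Phys. Rev. Lett. {\bf 88}, 090403 (2002).
\bibitem{qi} R. Qi, Z.-Y. Shi, and H. Zhai, Phys. Rev. Lett. {\bf 126}, 240401 (2021); arXiv:2102.07051.
\bibitem{ruelle} D. Ruelle, Commun. Math. Phys. {\bf 18}, 127 (1970).
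\bibitem{hepp} K. Hepp, Commun. Math. Phys. {\bf 35}, 265 (1974).
\bibitem{rodnianski} I. Rodnianski and B. Schlein, Commun. Math. Phys. {\bf 291}, 31 (2009).
\bibitem{yafaev} M.R. Sayapova and D.R. Yafaev, Proc. Steklov Inst. Math. {\bf 159}, 173 (1984).
\bibitem{albeverio} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, and H. Holden, \textit{Solvable Models in Quantum Mechanics} (Springer, New York, 1988), Sec.~I.1.2.
\bibitem{zhang} H. Zhang, Z. Kuang, S. Puri, and O.D. Miller, Phys. Rev. Lett. {\bf 127}, 110506 (2021).
\bibitem{niederer} U. Niederer, Helv. Phys. Acta {\bf 45}, 802 (1972).
\bibitem{watson} G.N. Watson, Edinburgh Math. Notes {\bf 42}, 7 (1959).
\end{thebibliography}

\end{document}
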